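# Optimal Bicriteria Approximation for Degree-Bounded Directed Steiner Tree in Quasi-Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Kortsarz, Laekhanukit, Li, Vaz and Xian gave a randomized quasi-polynomial-time algorithm for degree-bounded directed Steiner tree with cost ratio $O(\log n\log k)$ and degree violation $O(\log^2 n)$. Here $n$ is the number of vertices and $k$ the number of terminals. They left a logarithmic gap between the degree violation and the set cover lower bound. We close this gap, including the leading constant. For every fixed $\varepsilon>0$, we give a deterministic quasi-polynomial-time algorithm with cost ratio $O(\log^2k/\log\log k)$ and degree violation $(1+\varepsilon)\ln k+O(1)$. Each guarantee matches a known conditional lower bound that holds even when the other criterion is ignored. We also show that $\ln k$ is the quasi-polynomial-time approximation threshold of directed telephone multicast.

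## 1. Introduction

An instance of *degree-bounded directed Steiner tree* (DB-DST) consists of:

- an $n$-vertex digraph $G=(V,E)$ with rational arc costs $c\ge0$;
- a root $r$ and a set $K\subseteq V\setminus\{r\}$ of $k\ge2$ terminals;
- an integer bound $d_v\ge0$ for each vertex $v$.

Throughout, a *tree* is an out-arborescence in $G$, and $\deg_T(v)$ is the number of children of $v$ in $T$. A tree is *valid* if $\deg_T(v)\le d_v$ for all its vertices. We assume that some valid tree rooted at $r$ contains $K$. Let $T^*$ be a cheapest one, and let $\mathrm{opt}=c(T^*)$.

An $(A,\beta)$-approximation returns a tree $T$ rooted at $r$ that contains $K$, has $c(T)\le A\cdot\mathrm{opt}$, and has $\deg_T(v)\le\beta d_v$ for all $v$.

### Previous results

The best previous guarantee for general digraphs is due to Guo et al. [14]. It is a randomized $(O(\log n\log k),O(\log^2n))$-approximation in time $n^{O(\log n)}$. They obtained degree violation $O(\log n)$ only for group Steiner tree on trees.

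Bamas, Li and Rohwedder [2] recover the general result up to logarithmic factors, and give an $O(n^\varepsilon)$-approximation in polynomial time. On graphs of bounded treewidth, polynomial-time $(O(\log^2n),O(\log^2n))$-approximations are known for the group version [6] and for DB-DST [16].

Without degree bounds, the best quasi-polynomial-time ratio is $O(\log^2k/\log\log k)$. It is due to Grandoni, Laekhanukit and Li [13] and to Ghuge and Nagarajan [11]. The latter algorithm takes time $n^{O(\log^{1+\varepsilon}k)}$.

### New results

Running times omit factors polynomial in the bit length of the input.

**Theorem 1.** *Let $b\ge2$ be an integer, let $\varepsilon\in(0,1]$, and put $h=1+\lceil\log_b(k+1)\rceil$. A deterministic algorithm finds, in time $n^{O(bh)}\,\mathrm{poly}(1/\varepsilon)$, a tree $T$ rooted at $r$ that contains $K$ and satisfies*
$$
c(T)\le O\!\left(\frac{h\log k}{\varepsilon^2}\right)\mathrm{opt},
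\qquad
\deg_T(v)\le\left((1+\varepsilon)\ln k+\frac{90h}{\varepsilon}\right)d_v\quad\text{for all }v.
$$

**Corollary 2.** *For every fixed $\varepsilon\in(0,1]$, DB-DST has deterministic algorithms with guarantees (a) and (b) below.*

| | Cost ratio | Degree violation | Time |
|---|---|---|---|
| Previous [14], randomized | $O(\log n\log k)$ | $O(\log^2n)$ | $n^{O(\log n)}$ |
| **(a)** | $O(\log^2k)$ | $(1+\varepsilon)\ln k+O(1)$ | $n^{O(\log k)}$ |
| **(b)** | $O(\log^2k/\log\log k)$ | $(1+\varepsilon)\ln k+O(1)$ | $n^{O(\log^{1+\varepsilon}k)}$ |

Both guarantees in (b) match known lower bounds for quasi-polynomial time.

**Degree.** Given a set cover instance with $k$ elements, add arcs from the root to every set and from every set to its elements. Bound only the degree of the root, and try every value of that bound. Degree violation $\beta$ then yields a $\beta$-approximation for set cover (see [9]). By Feige's theorem [7], violation $(1-\varepsilon)\ln k$ is impossible unless NP has quasi-polynomial-time algorithms. This holds even with zero costs.

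**Cost.** Setting every $d_v=n$ gives ordinary directed Steiner tree. For that problem, ratio $o(\log^2k/\log\log k)$ is impossible in quasi-polynomial time, assuming the Projection Games Conjecture and $\mathrm{NP}\not\subseteq\bigcap_{\eta>0}\mathrm{ZPTIME}(2^{n^\eta})$ [13].

### Approach

The algorithm of [14] takes a union of overlapping trees and bounds the number of copies of each vertex. Our algorithm never reaches a vertex twice: each recursive call must avoid the vertices already reached.

This restriction cuts the optimal tree into pieces. However, every piece hangs from a vertex that we have reached, and at most $d_v$ pieces hang from $v$. We therefore let each reached vertex $v$ start $d_v$ recursive calls of its own, each adding at most one child to $v$. The degree violation of a call then falls only on the vertices it reaches for the first time. As a result, violations *add* across levels of recursion and across covering rounds, instead of multiplying.

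We use this idea three times:

- Section 3 builds an $h$-approximate oracle for a prize-collecting problem, with degree violation $h$.
- Section 4 improves its ratio on the prizes to $1+\delta$, with violation $O(h/\delta)$.
- Section 5 uses that oracle to cover nearly a $1-1/e$ fraction of the remaining terminals, while each previously reached vertex $v$ gains at most $d_v$ children.

Several ingredients are known. Recursive greedy algorithms for these problems come from [3, 5]. Passing required vertices to recursive calls is from [11], and guessing several separators per level is from [5, 11]. The loss of $+1$ per level is that of the locally greedy algorithm [8, 4]. Our oracle inequality is in the style of Lagrangian-preserving guarantees [12]. Section 5 uses the method of conditional expectations and multiplicative weights [10, 1]. The proof of Theorem 1 is self-contained.

## 2. Branches and separators

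We may assume that $G$ is simple, that $d_v\le n$, and that no arc leaves a vertex with $d_v=0$. Then every path is valid. A *weight function* is a map $w:V\to\mathbb Q_{\ge0}$ that vanishes outside $K$.

A *branch* is a tree whose root has exactly one child. The arc leaving the root is its *stem*. The *body* $B^\circ$ of a branch $B$ is its set of non-root vertices; we also write $B^\circ$ for the subtree on these vertices. We put $w(B)=w(B^\circ)$, while $c(B)$ includes the stem. The *empty branch* has weight and cost zero.

A branch *hangs from* $R\subseteq V$ if its root is in $R$ and its body is disjoint from $R$. If $B$ hangs from $V(T)$, then $T\cup B$ is a tree. Attaching $B$ gives its root one more child and changes no other degree in $T$.

Let $P$ be a valid tree, and let $X\subseteq V$ contain its root. Each component of $P-X$, together with the arc of $P$ entering it, is a valid branch hanging from $X$. We call these the *$X$-branches of $P$*. They are arc-disjoint, their bodies partition $V(P)\setminus X$, and at most $d_x$ of them are rooted at any vertex $x$.

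We need a standard separator lemma.

**Lemma 3.** *Let $P$ be a tree with root $u$, let $y\in V(P)$, and let $\tau\ge1$. Suppose $P$ has fewer than $b\tau$ terminals other than $y$. Then there is $S\subseteq V(P)$, with $u,y\in S$ and $|S|\le2b$, such that every component of $P-S$ has fewer than $\tau$ terminals and sends at most one arc of $P$ to $S$.*

*Proof.* Scan the vertices bottom-up. Whenever the remaining subtree of the current vertex has at least $\tau$ terminals other than $y$, select the vertex and delete that subtree. At most $b-1$ vertices are selected. Removing the selected vertices from $P$ leaves components that each have fewer than $\tau$ terminals other than $y$.

Add $y$ to the selected set, and close the set under lowest common ancestors. This gives at most $2b-1$ vertices. Add $u$ to obtain $S$, which is still closed under lowest common ancestors.

Suppose a component $Z$ of $P-S$ sends arcs to distinct $s,s'\in S$. The paths from the top vertex of $Z$ to $s$ and to $s'$ lie in $Z$, except for their last vertices. So the lowest common ancestor of $s$ and $s'$ lies in $Z$, a contradiction. ∎

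## 3. The recursive algorithm

A *query* $(R,a,y,w)$ consists of a set $R\subseteq V$, an arc $a=(v,u)$ with $v\in R$ and $u\notin R$, a vertex $y\notin R$, and a weight function $w$.

A branch *fits* the query if it has stem $a$, hangs from $R$, and contains $y$. Its *size* for this query is the number of terminals in its body other than $y$. The query is *feasible* if some branch fits it, that is, if $G-R$ contains a $u$–$y$ path.

**Proposition 4.** *For every $j\ge0$ there is an algorithm $A_j$, running in time $n^{O(b(j+1))}$, that answers every feasible query with a fitting branch $B$ such that:*

1. *$\deg_B(x)\le(j+1)d_x$ for all $x\in B^\circ$;*
2. *every valid fitting branch $P$ of size less than $b^j$ satisfies*
$$(j+1)\,w(B)-c(B)\ \ge\ w(P)-c(P).$$

*Proof.* Algorithm $A_0$ returns $a$ followed by a cheapest $u$–$y$ path in $G-R$. This branch $B$ is valid. A fitting branch $P$ of size zero has $w(P)=w(y)\le w(B)$ and $c(P)\ge c(B)$. This proves the case $j=0$.

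**The algorithm for $j\ge1$.** A *plan* is a sequence of at most $2b$ pairs $(f,s)\in E\times V$. For each plan, we grow a branch $B$, starting from the single arc $a$. Every vertex $x$, including $u$, receives $d_x$ *tokens* when it joins $B^\circ$. Write $R_B=R\cup B^\circ$ for the current $B$.

- *Phase 1.* Process the pairs $(f,s)$ in order. Discard the plan unless the tail of $f$ holds a token and $(R_B,f,s,w)$ is a feasible query. Otherwise, spend that token and attach $A_{j-1}(R_B,f,s,w)$ to $B$.
- *Phase 2.* While some $x\in B^\circ$ holds a token, spend it as follows. Compute $A_{j-1}(R_B,(x,z),z,w)$ for every arc $(x,z)$ with $z\notin R_B$. Among the results, if there are any, take a branch $C$ maximizing $jw(C)-c(C)$. Attach it if this value is positive.

Discard the plan if $y\notin B^\circ$ at the end. Return a surviving branch that maximizes $(j+1)w(B)-c(B)$.

Some plan survives. If $y=u$, the empty plan does. Otherwise the plan $((f,y))$ does, where $f$ is the first arc of a $u$–$y$ path in $G-R$. Every surviving branch fits the query.

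There are $n^{O(b)}$ plans. Each issues at most $n^2$ tokens and makes at most $n^3$ recursive calls. This gives the running time.

**Proof of (1).** The vertex $u$ has at most $d_u$ children. Any other $x\in B^\circ$ lies in the body of exactly one attached branch, where it has at most $jd_x$ children. Afterwards it gains at most one child per token.

**Proof of (2).** Fix $P$. It suffices to exhibit one surviving plan whose outcome satisfies the inequality. Apply Lemma 3 to the tree $P^\circ$ with $\tau=b^{j-1}$, obtaining $S$.

We construct the plan while following its execution. Consider the vertices $s\in S\setminus\{u\}$, ancestors before descendants. If $s$ is already in $B^\circ$, skip it. Otherwise, let $x$ be the last vertex of the current $B^\circ$ on the $u$–$s$ path of $P$, and let $f$ be the arc of this path leaving $x$. Append $(f,s)$ to the plan.

We check that this pair can be executed. All proper ancestors of $s$ in $S$ already lie in $B^\circ$. Hence the vertices strictly between $x$ and $s$ avoid $S\cup B^\circ$. Let $Z_s$ be the component of $P^\circ-(S\cup B^\circ)$ containing them, or $Z_s=\emptyset$ if there are none. Let $P_s$ be the branch contained in $P$ with stem $f$ and body $Z_s\cup\{s\}$. It is valid, fits $(R_B,f,s,w)$, and has size less than $b^{j-1}$.

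The arcs in the plan are distinct arcs of $P$, because the head of each joins $B^\circ$ when the arc is used. Since $P$ is valid, $x$ still holds a token. So the pair is executed. By induction, the attached branch $C_s$ contains $s$ and satisfies
$$
jw(C_s)-c(C_s)\ge w(P_s)-c(P_s). \tag{1}
$$
After Phase 1 we have $S\subseteq B^\circ$, so the plan survives.

The bodies of the branches $P_s$ are pairwise disjoint. Indeed, a nonempty $Z_s$ lies in a component of $P^\circ-S$ that sends an arc to $s$, and by Lemma 3 these components differ for different $s$.

From now on, $B$ is the final branch produced by this plan. The body of a $B^\circ$-branch of $P^\circ$ is connected and avoids $B^\circ\supseteq S$. It is therefore either contained in some $Z_s$ or disjoint from every $P_s^\circ$. Let $\mathcal Q$ be the set of $B^\circ$-branches of the second kind. The branches $P_s$ and the branches in $\mathcal Q$ have pairwise disjoint bodies. These bodies avoid $u$ and together cover $P^\circ\setminus B^\circ$.

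In particular, the stems of all these branches are distinct arcs of $P$. Phase 1 spent one token for each $P_s$, at the root of $P_s$. Since $P$ is valid, each $Q\in\mathcal Q$ can be assigned its own Phase 2 token, held by the root of $Q$.

When that token was spent, $Q$ fitted the query made for its stem, because $Q^\circ$ avoids $R$ and even the final $B^\circ$. Also, $Q$ has size less than $b^{j-1}$. By induction, the possibly empty branch $C$ attached for this token satisfies
$$
jw(C)-c(C)\ge w(Q)-c(Q). \tag{2}
$$
Every other Phase 2 token yields $jw(C)-c(C)\ge0$.

The attached branches partition the arcs of $B$ other than $a$, and their total weight is at most $w(B)$. Summing over all tokens, using (1) and (2), gives
$$
\begin{aligned}
jw(B)-\bigl(c(B)-c_a\bigr)
&\ge\sum_s\bigl(w(P_s)-c(P_s)\bigr)+\sum_{Q\in\mathcal Q}\bigl(w(Q)-c(Q)\bigr)\\
&\ge w(P)-w(B)-\bigl(c(P)-c_a\bigr).
\end{aligned}
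$$
Rearranging proves the claim. ∎

## 4. Amplification

An *$(\alpha,\mu,D)$-oracle* takes a set $R$, an arc $a$ leaving $R$, and a weight function $w$. It returns a branch $B$ with stem $a$ that hangs from $R$ and has $\deg_B(x)\le Dd_x$ for all $x\in B^\circ$. Moreover,
$$
\alpha w(B)-\mu c(B)\ge w(P)-c(P)
$$
for every valid branch $P$ with stem $a$ that hangs from $R$.

Since $b^{h-1}>k$, running $A_{h-1}$ with $y$ equal to the head of $a$ gives an $(h,1,h)$-oracle.

Given an oracle, a current set $R$ and weights $w$, a *move at $x\in R$* is the following operation. Call the oracle on every arc from $x$ to $V\setminus R$. Among the results and the empty branch, attach a branch $C$ maximizing $\alpha w(C)-\mu c(C)$, and add $C^\circ$ to $R$. Then
$$
\alpha w(C)-\mu c(C)\ \ge\ \max\{0,\ w(Q)-c(Q)\} \tag{3}
$$
whenever $Q$ is empty, or is a valid branch rooted at $x$ that hung from $R$ before the move.

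**Lemma 5.** *For every integer $M\ge1$ there is a $\bigl(1+\frac1M,\ \frac1{hM},\ h(M+1)\bigr)$-oracle with running time $M\,n^{O(bh)}$.*

*Proof.* Put $q=hM$. Grow a branch $B$ from the arc $a$. Give each vertex $x$, including the head of $a$, exactly $qd_x$ tokens when it joins $B^\circ$. Spend every token on a move at its holder, using the $(h,1,h)$-oracle and the current set $R\cup B^\circ$. At the end, each $x\in B^\circ$ has at most $(h+q)d_x$ children.

Let $P$ be a valid branch with stem $a$ that hangs from $R$. For the final $B$, assign to each $B^\circ$-branch of $P^\circ$ its own $q$ tokens, held by its root. Such a branch hung from the current set whenever one of these tokens was spent. Summing (3) over all tokens gives
$$
hw(B)-\bigl(c(B)-c_a\bigr)\ \ge\ q\bigl(w(P)-w(B)-c(P)+c_a\bigr).
$$
Since $q\ge1$, it follows that $(h+q)w(B)-c(B)\ge q\,(w(P)-c(P))$. Divide by $q$. ∎

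## 5. One covering round

Fix an integer $M\ge2$, and put
$$\delta=1/M,\qquad \alpha=1+\delta,\qquad \mu=\delta/h.$$
All moves in this section use the oracle of Lemma 5, with $R$ the vertex set of the current tree.

**Proposition 6.** *Let $T$ be a tree rooted at $r$ with $U=K\setminus V(T)\ne\emptyset$, and let $L>0$. In time $n^{O(bh)}\mathrm{poly}(M)$, we can extend $T$ to a tree $T'$ such that:*

1. *each $v\in V(T)$ gains at most $d_v$ children;*
2. *each $v\in V(T')\setminus V(T)$ has at most $2hMd_v$ children;*
3. *$c(T')-c(T)\le2hM^2L$;*
4. *if $L\ge\mathrm{opt}$, then $|K\setminus V(T')|\le(1/e+8\delta)|U|$.*

Simply making $d_v$ moves at every vertex would leave roughly half of $U$ uncovered, which already gives degree violation $O(\log k)$. To reach the fraction $1/e$, we discount terminals that later moves are expected to cover. We learn the discounts by repeating the round.

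### 5.1 Trials

Put $\lambda=L/(\delta|U|)$ and $\bar c=c/\lambda$. In this section, a move "with weights $w$" passes $\lambda w$ to the oracle. Thus (3) holds for $w$ and $\bar c$.

List the vertices of $T$ as $v_1,\dots,v_m$, with each $v$ appearing exactly $d_v$ times. Then $1\le m\le n^2$. A *forecast* $p$ gives each $t\in U$ a probability distribution $(p_{i,t})_{i=1}^m$. For $0\le i\le m$, define
$$
w_i(t)=\prod_{l>i}(1-p_{l,t})\quad\text{for }t\in U,
$$
and let $w_i$ vanish outside $U$. Then $w_0(t)\le1/e$ and $w_m(t)=1$ for every $t\in U$.

A *trial* with forecast $p$ starts from $T_0=T$. Step $i$, for $i=1,\dots,m$, has two parts.

- *Main move.* Make one move at $v_i$ with weights $w_i$. Call the attached branch $B_i$.
- *Repair.* Every vertex $x$ that joins the tree during step $i$, including during this repair, receives $Md_x$ tokens. Spend each token on a move at its holder, with weight $1$ on $U$ and $0$ elsewhere.

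Let $T_i$ be the tree after step $i$, and let $U_i=K\setminus V(T_i)$.

The outcome $T_m$ of every trial satisfies claims 1–3 of Proposition 6. Claim 1 holds because vertices of $T$ make only main moves. For claim 2, a new vertex $x$ has at most $(h(M+1)+M)d_x\le2hMd_x$ children, since $h,M\ge2$.

For claim 3, note that all weights are at most $1$. By (3), every attached branch $C$ satisfies $\mu\bar c(C)\le\alpha|C^\circ\cap U|$. The bodies are disjoint, so the added cost is at most $\lambda\alpha|U|/\mu\le2hM^2L$.

### 5.2 Coverage of a trial

Assume now that $L\ge\mathrm{opt}$, so that
$$
\bar c(T^*)\le\delta|U|. \tag{4}
$$
List the $V(T)$-branches of $T^*$ as $Q_1,\dots,Q_m$, padding with empty branches, so that each nonempty $Q_i$ is rooted at $v_i$. For $t\in U$, let $i(t)$ be the index with $t\in Q_{i(t)}^\circ$. These indices do not depend on the forecast.

For a trial, define
$$
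g_{i,t}=\begin{cases}w_i(t)&\text{if }t\in U_{i-1},\\0&\text{otherwise.}\end{cases}
$$
These numbers lie in $[0,1]$, and the algorithm can compute them.

**Lemma 7.** *Every trial satisfies*
$$
|U_m|\le\Bigl(\frac1e+5\delta\Bigr)|U|+\sum_{t\in U}\Bigl(\sum_{i=1}^m p_{i,t}\,g_{i,t}-g_{i(t),t}\Bigr).
$$

*Proof.* **Step 1: telescoping.** We have $w_i(t)=w_{i-1}(t)+p_{i,t}w_i(t)$. The terminals of $B_i^\circ$ lie in $U_{i-1}\setminus U_i$. Hence
$$
w_i(U_i)\le w_i(U_{i-1})-w_i(B_i)=w_{i-1}(U_{i-1})+\sum_{t\in U}p_{i,t}g_{i,t}-w_i(B_i).
$$
Summing over $i$ gives
$$
|U_m|\le\frac{|U|}{e}+\sum_{i,t}p_{i,t}g_{i,t}-\sum_iw_i(B_i). \tag{5}
$$

**Step 2: few terminals are cut off.** Call a vertex $z\in Q_l^\circ$ *intact at time $i$* if the $v_l$–$z$ path in $Q_l$ meets $V(T_i)$ only at $v_l$. Let $I_i$ be the set of vertices intact at time $i$, over all $l$. Then
$$V(T^*)\setminus V(T)=I_0\supseteq I_1\supseteq\dots\supseteq I_m.$$
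Define
$$
J_i=I_{i-1}\setminus\bigl(I_i\cup V(T_i)\bigr),\qquad J=\bigcup_{i=1}^m J_i.
$$
Thus $J_i$ consists of the vertices that stop being intact in step $i$ without being reached. The sets $J_i$ are disjoint. We claim that
$$
|J\cap U|\le3\delta|U|. \tag{6}
$$

Take a component of $T^*[J_i]$. Let $z\in Q_l^\circ$ be its top vertex, and let $x$ be the parent of $z$ in $T^*$. Since $z\notin I_i$ and $z\notin V(T_i)$, some interior vertex of the $v_l$–$z$ path lies in $T_i$. So $x\in Q_l^\circ$ and $x\notin I_i$. Also $x\in I_{i-1}$, because $z\in I_{i-1}$. Since $x\notin J_i$, we must have $x\in V(T_i)$. Since $x\in I_{i-1}$, we have $x\notin V(T_{i-1})$. Therefore $x$ joined the tree during step $i$.

The component, together with the arc $(x,z)$, is thus a valid branch hanging from $V(T_i)$, and its root received $Md_x$ repair tokens in step $i$. At most $d_x$ such branches are rooted at $x$, so each can be assigned $M$ tokens of its own.

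Let $\gamma_i$ be the number of terminals added by the repair in step $i$. Let $E_i$ be the set of arcs of $T^*$ with head in $J_i$. Summing (3) over the repair moves of step $i$ gives
$$
\alpha\gamma_i\ge M\bigl(|J_i\cap U|-\bar c(E_i)\bigr).
$$
The sets $E_i$ are disjoint, and $\sum_i\gamma_i\le|U|$. With (4), we obtain $|J\cap U|\le\alpha\delta|U|+\delta|U|$, which proves (6).

**Step 3: the main moves.** Let $Q_i'$ be the part of $Q_i$ with body $Q_i^\circ\cap I_{i-1}$. It is either empty or a valid branch rooted at $v_i$ that hangs from $V(T_{i-1})$. By (3),
$$
w_i(Q_i')\le\alpha w_i(B_i)+\bar c(Q_i').
$$
Suppose $i(t)=i$ and $t\in U_{i-1}\setminus J$. Then $t$ is intact at time $i-1$, so it lies in the body of $Q_i'$. The branches $Q_i'$ are arc-disjoint, so (4) and (6) give
$$
\begin{aligned}
\sum_{t\in U}g_{i(t),t}
&\le\sum_iw_i(Q_i')+|J\cap U|\\
&\le(1+\delta)\sum_iw_i(B_i)+4\delta|U|\\
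&\le\sum_iw_i(B_i)+5\delta|U|.
\end{aligned}
$$
The last line uses $\sum_iw_i(B_i)\le|U|$. Combining this with (5) proves the lemma. ∎

### 5.3 Finding a good forecast

Run $N=M^2m$ trials, each starting from the same tree $T$. Maintain numbers $\pi_{i,t}$, initially $1$, and in each trial use the forecast
$$p_{i,t}=\frac{\pi_{i,t}}{\sum_l\pi_{l,t}}.$$
After a trial, round $g_{i,t}$ down to a multiple $\tilde g_{i,t}$ of $\delta$, and multiply $\pi_{i,t}$ by $1-\delta\tilde g_{i,t}$. The rounding keeps all bit lengths polynomial. Let $T'$ be the outcome of a trial that leaves the fewest terminals uncovered.

Fix $t\in U$, and use a superscript $\sigma$ to index trials. Trial $\sigma$ multiplies $\sum_i\pi_{i,t}$ by $1-\delta\sum_ip^\sigma_{i,t}\tilde g^\sigma_{i,t}$. We have $e^{-z-z^2}\le1-z\le e^{-z}$ for $0\le z\le1/2$. So at the end,
$$
\exp\Bigl(-\delta\sum_\sigma\tilde g^\sigma_{i(t),t}-\delta^2N\Bigr)
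\le\pi_{i(t),t}\le\sum_i\pi_{i,t}
\le m\exp\Bigl(-\delta\sum_{\sigma,i}p^\sigma_{i,t}\tilde g^\sigma_{i,t}\Bigr).
$$
Taking logarithms and using $\tilde g\le g\le\tilde g+\delta$, we get
$$
\frac1N\sum_\sigma\Bigl(\sum_ip^\sigma_{i,t}g^\sigma_{i,t}-g^\sigma_{i(t),t}\Bigr)\le2\delta+\frac{\ln m}{\delta N}\le3\delta.
$$
Sum this over $t\in U$ and apply Lemma 7. The average number of uncovered terminals over the $N$ trials is at most $(1/e+8\delta)|U|$, which proves claim 4. The number of oracle calls is $\mathrm{poly}(n,M)$. This completes the proof of Proposition 6. ∎

## 6. Proofs of the main results

*Proof of Theorem 1.* Put
$$
M=\lceil44/\varepsilon\rceil\le45/\varepsilon,\qquad \rho=\lfloor(1+\varepsilon)\ln k\rfloor+1.
$$
For a given $L>0$, start with the one-vertex tree $\{r\}$. Apply Proposition 6 until all terminals are covered, for at most $\rho$ rounds.

*Degrees.* The root has at most $\rho d_r$ children. Any other vertex $v$ gets at most $2hMd_v$ children in the round in which it joins, and at most $d_v$ in each later round. So, for every $L$, all vertices satisfy
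$$
\deg(v)\le(\rho-1+2hM)\,d_v\le\bigl((1+\varepsilon)\ln k+90h/\varepsilon\bigr)d_v.
$$

*Coverage.* If $L\ge\mathrm{opt}$, each round multiplies the number of uncovered terminals by at most
$$
\frac{1+8e/M}{e}\le e^{-1+22/M}\le e^{-1+\varepsilon/2}\le e^{-1/(1+\varepsilon)}.
$$
Since $k\,e^{-\rho/(1+\varepsilon)}<1$, all terminals are covered within $\rho$ rounds.

*Cost.* The cost is at most $2\rho hM^2L$. If $L\le2\,\mathrm{opt}$, this is $O(h\varepsilon^{-2}\log k)\,\mathrm{opt}$.

*Choosing $L$.* If $\mathrm{opt}>0$, the most expensive arc $f$ of $T^*$ satisfies $c_f\le\mathrm{opt}\le nc_f$. We try all values $L=2^ic_f$ with $f\in E$, $c_f>0$ and $0\le i\le\lceil\log_2n\rceil$. One of them lies in $[\mathrm{opt},2\,\mathrm{opt}]$. To handle $\mathrm{opt}=0$, we also run once on the subgraph of zero-cost arcs, with $L=1$. We return the cheapest tree found that contains $K$. ∎

*Proof of Corollary 2.* Apply Theorem 1 with $\varepsilon/2$ in place of $\varepsilon$. The degree violation is then $(1+\varepsilon/2)\ln k+180h/\varepsilon$.

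For (a), take the constant $b=\lceil\exp(360/\varepsilon^2)\rceil$. Then $bh=O(\log k)$ and $180h/\varepsilon\le(\varepsilon/2)\ln k+O(1)$.

For (b), take $b=1+\lceil\ln^\varepsilon k\rceil$. Then $h=O(\log k/\log\log k)$, so $bh=O(\log^{1+\varepsilon}k)$ and $180h/\varepsilon=o(\log k)$. ∎

## 7. Two consequences

### Degree-bounded group Steiner tree

In this problem the rooted tree must contain a vertex from each of $k$ given groups, and $d_v$ again bounds the number of children of $v$.

**Corollary 8.** *Theorem 1 and Corollary 2 hold for degree-bounded group Steiner tree in arbitrary directed or undirected graphs, with $n+k$ in place of $n$ in the running time.*

*Proof.* Replace each undirected edge by two opposite arcs. Split each vertex $v$ into $v^-$ and $v^+$, joined by a zero-cost arc $(v^-,v^+)$. Replace each original arc $(u,v)$ by $(u^+,v^-)$, at the same cost. For each group, add a terminal with a zero-cost arc from $v^-$ for every $v$ in the group.

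Give $v^+$ the bound $d_v$, leave $v^-$ unconstrained, and use the root $r^-$. Solutions translate in both directions at the same cost, and the children of $v$ correspond to those of $v^+$. ∎

### Directed telephone multicast

A source $s$ in a digraph holds a message. In each round, every informed vertex may call one out-neighbour, and no vertex takes part in two calls. The goal is to inform $k$ given terminals in the fewest rounds.

Kamali and Seyed-Javadi [17] give quasi-polynomial-time ratios $O(\log^4k)$ and $O(\log^2n)$, the latter through a time-expanded reduction to DB-DST. For every fixed $\varepsilon\in(0,1)$, ratio $(1-\varepsilon)\ln k$ is NP-hard [17]. Combining Corollary 2 with a version of their reduction matches this threshold.

**Corollary 9.** *For every fixed $\varepsilon>0$, directed telephone multicast has a deterministic $((1+\varepsilon)\ln k+O(1))$-approximation in time $n^{O(\log k)}$.*

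*Proof.* Guess the optimal number of rounds $\theta\le n$. Create vertices $(v,i)$ for $0\le i\le\theta$, with bound $2$, and vertices $[v,i]$ for $0\le i<\theta$, with bound $1$. For $0\le i<\theta$, add the zero-cost arcs
$$
(v,i)\to(v,i+1),\qquad (v,i)\to[v,i],\qquad [v,i]\to(u,i+1)\ \text{ for each }(v,u)\in E.
$$
The root is $(s,0)$, and the terminals are $(t,\theta)$ for $t\in K$.

A $\theta$-round schedule gives a valid tree as follows. Include $(u,i)$ whenever $u$ is informed after $i$ rounds. The parent of $(u,i+1)$ is $(u,i)$ if $u$ was already informed. Otherwise it is $[v,i]$, where $v$ is the caller of $u$, and $[v,i]$ has parent $(v,i)$.

Conversely, a tree with degree violation $\beta$ gives a schedule of $\theta$ phases, each of at most $\beta$ rounds. We maintain that after phase $i$, every $v$ with $(v,i)$ in the tree is informed. In phase $i+1$, each such $v$ calls, one at a time, the uninformed vertices $u$ for which $(u,i+1)$ is a child of $[v,i]$. Each such $u$ has a unique caller and makes no call in this phase, so the calls do not conflict.

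The schedule has at most $\beta\theta$ rounds. Apply Corollary 2(a). ∎

## References

1. S. Arora, E. Hazan, S. Kale. The multiplicative weights update method: a meta-algorithm and applications. *Theory of Computing* 8, 2012.
2. É. Bamas, S. Li, L. Rohwedder. Randomized rounding over dynamic programs. arXiv:2511.03490.
3. M. Charikar, C. Chekuri, T. Cheung, Z. Dai, A. Goel, S. Guha, M. Li. Approximation algorithms for directed Steiner problems. *J. Algorithms* 33, 1999.
4. C. Chekuri, A. Kumar. Maximum coverage problem with group budget constraints and applications. *APPROX*, 2004.
5. C. Chekuri, M. Pál. A recursive greedy algorithm for walks in directed graphs. *FOCS*, 2005.
6. M. Dinitz, G. Kortsarz, S. Li. Degrees and network design: new problems and approximations. arXiv:2302.11475.
7. U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45, 1998.
8. M. Fisher, G. Nemhauser, L. Wolsey. An analysis of approximations for maximizing submodular set functions II. *Mathematical Programming Study* 8, 1978.
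9. P. Fraigniaud. Approximation algorithms for minimum-time broadcast under the vertex-disjoint paths mode. *ESA*, 2001.
10. Y. Freund, R. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. *J. Comput. Syst. Sci.* 55, 1997.
11. R. Ghuge, V. Nagarajan. Quasi-polynomial algorithms for submodular tree orienteering and other directed network design problems. *SODA*, 2020. arXiv:1812.01768.
12. M. Goemans, D. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.* 24, 1995.
13. F. Grandoni, B. Laekhanukit, S. Li. $O(\log^2k/\log\log k)$-approximation algorithm for directed Steiner tree: a tight quasi-polynomial-time algorithm. *STOC*, 2019.
14. X. Guo, G. Kortsarz, B. Laekhanukit, S. Li, D. Vaz, J. Xian. On approximating degree-bounded network design problems. *APPROX*, 2020; *Algorithmica* 84, 2022. arXiv:1907.11404.
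15. E. Halperin, R. Krauthgamer. Polylogarithmic inapproximability. *STOC*, 2003. (The construction underlying the lower bound in [13].)
16. D. Hathcock, G. Kortsarz, R. Ravi. The telephone $k$-multicast problem. arXiv:2410.01048.
17. S. Kamali, S.-M. Seyed-Javadi. Approximation algorithms for directed telephone multicast. arXiv:2610.27422.
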